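\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\spl}{\mathfrak s}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{\!\restriction\!}

\title{\textbf{Countable products of Fr\'echet spaces in ZFC}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

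\begin{abstract}
\noindent
Galvin and Tanaka asked whether a countable product of non-discrete spaces must be Fr\'echet when all of its finite subproducts are. Gruenhage gave a counterexample under Martin's axiom in 1978. We give one in ZFC. More generally, for every nonempty family $\Delta\subseteq\wp(\omega)$ closed under subsets, we construct a countable space $X$ and compact spaces $K_n$ such that $X\times\prod_{n\in s}K_n$ is Fr\'echet exactly when $s\in\Delta$. The spaces come from a colored almost disjoint family in which countably many maps can be diagonalized at once, in any prescribed color.

\smallskip
\noindent\textit{Key words and phrases:} Fr\'echet spaces, countable products, almost disjoint families, diagonalizations.

\smallskip
\noindent\textit{2020 Mathematics Subject Classification:} 54D55, 54B10, 03E05, 03E17.
\end{abstract}

\section{Introduction}

The behavior of convergent sequences in products is closely tied to the combinatorics of ideals and almost disjoint families on $\omega$. A space is Fr\'echet if each point in the closure of a set is the limit of a sequence from that set. Products easily destroy this property: Simon \cite{Simon80} found, in ZFC, two compact Fr\'echet spaces whose product is not Fr\'echet. It is harder to make a product fail to be Fr\'echet while its smaller subproducts remain so. We refer to \cite{Gru06} for a survey of the subject.

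\medskip

The following question of Galvin, also asked by Tanaka, is recorded in \cite{Gru78}: \emph{if $\prod_{i\le n}X_i$ is Fr\'echet for every $n$, must $\prod_{i\in\omega}X_i$ be Fr\'echet?} The factors are understood to be non-discrete, so that the hypothesis amounts to the finite products being strongly Fr\'echet. (Otherwise the sequential fan followed by two-point spaces would be a trivial counterexample.) Nogura \cite{Nogura} proved that the answer is positive for spaces with Arhangel'skii's property $\alpha_3$. Under Martin's axiom, Gruenhage \cite{Gru78} constructed a countable space whose finite powers are Fr\'echet and whose countable power is not. Under the same axiom, Tamano \cite{Tamano} obtained compact examples, and also separated consecutive finite powers. To the best of our knowledge, no counterexample was known without additional axioms. In this article we answer the question negatively in ZFC.

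\medskip

Our starting point is the work of Cano, Di Prisco and Uzc\'ategui-Aylwin \cite{CDU} on Ramsey ideals, where a property likewise holds in all finite dimensions and can fail in infinite dimension. We use two devices from that article. The first is to diagonalize along a branch of a finitely branching system whose $m$-th level attends to the first $m$ of countably many maps \cite[Section 3.2]{CDU}. The second is to meet continuum many requirements by giving each one its own almost disjoint branch \cite[Sections 4.2 and 4.3]{CDU}; it goes back to \cite{Farah,HMTU}. In our setting a requirement concerns countably many arbitrary maps from $\omega$ to $\omega$, and the main work is to find a system that splits all of them together.

\medskip

For this we borrow two further ideas. The use of an unbounded scale at ordinals of countable cofinality is due to Balcar and Vojt\'a\v{s} \cite{BV}. Attaching each new set to an unused node of a tree is Shelah's technique \cite{Shelah}. For a single map, our combinatorial theorem is a variant of the known ZFC construction of completely separable almost disjoint families that need not be maximal (see \cite{BDS,Simon96}). What is new is the simultaneous version, which is the one that products require.

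\medskip

In Section \ref{prelim}, we fix notation and recall the topological facts that we use.

\medskip

In Section \ref{diag}, we introduce the simultaneous diagonalization property and construct in ZFC an almost disjoint family that has it (Theorem \ref{family}).

\medskip

In Section \ref{products}, we use this family to prescribe which subproducts of a countable product are Fr\'echet (Theorem \ref{patterns}). This answers the question of Galvin and Tanaka (Theorem \ref{galvin}). The factors can all be countable, or all but one can be compact.

\medskip

In Section \ref{remarks}, we discuss the stronger demands that all the factors be compact, or that they all be equal. We do not obtain these in ZFC. We obtain both from $\spl\le\bb$, which is much weaker than Martin's axiom, and we close with two questions.

\section{Fr\'echet spaces and almost disjoint families}\label{prelim}

In this section we gather the notation and the known results needed later.

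\subsection{Notation and some known facts}

We write $A\subseteq^*B$ if $A\setminus B$ is finite. A \emph{pseudo-intersection} of a family of sets is an infinite set almost contained in each of its members. A set is \emph{orthogonal} to a family if it has finite intersection with each member. For transfinite sequences, $|u|$ is the length of $u$, $u\sqsubseteq v$ means that $u$ is an initial segment of $v$, and $u\sqsubset v$ means that it is a proper one. We put $u\res\eta=u$ when $\eta\ge|u|$. The cardinals $\bb$ and $\spl$ are the bounding and splitting numbers; recall that $\bb$ is regular and $\omega_1\le\bb\le\cc$ (see \cite{Blass}).

\medskip

Given a map $g$ into $\omega$ and an infinite subset $Y$ of its domain, we say that $g$ \emph{sends $Y$ into} $S$ if $g$ is finite-to-one on $Y$ and $g[Y]\subseteq^*S$. This persists when $Y$ is replaced by an infinite subset, or $S$ by a set that almost contains it.

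\medskip

All spaces are Hausdorff. A space is \emph{Fr\'echet at} $p$ if every set with $p$ in its closure contains a sequence converging to $p$. It is \emph{strongly Fr\'echet} if, whenever $E_0\supseteq E_1\supseteq\cdots$ and $p\in\bigcap_n\overline{E_n}$, there are $e_n\in E_n$ converging to $p$. It is \emph{countably tight} if each point in the closure of a set is in the closure of a countable subset. These properties pass to subspaces.

\begin{proposition}[\cite{Michael}]\label{michael}
A space $P$ is strongly Fr\'echet if and only if $P\times[0,1]$ is Fr\'echet.
\end{proposition}

\begin{proposition}[{\cite{Malykhin}; see \cite[3.12.8]{Engelking}}]\label{tight}
A product of countably many countably tight spaces, all but at most one of which are compact, is countably tight.
\end{proposition}

\subsection{Two classical spaces}

Let $\cB$ and $\cC$ be subfamilies of an infinite almost disjoint family of infinite subsets of $\omega$.

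\begin{itemize}
\item $K(\cB)=\omega\cup\cB\cup\{\infty\}$ is the one-point compactification of the Mr\'owka--Isbell space of $\cB$. The points of $\omega$ are isolated, and the basic neighborhoods of $B\in\cB$ are the sets $\{B\}\cup(B\setminus n)$. A finite-to-one sequence in $\omega$ converges to $\infty$ if and only if its range is orthogonal to $\cB$. Every finite-to-one sequence of points of $\cB$ converges to $\infty$. Hence $K(\cB)$ is countably tight.

\item $S(\cC)=\omega\cup\{\infty\}$ is the space in which the points of $\omega$ are isolated, and the neighborhoods of $\infty$ are the sets $\{\infty\}\cup N$ such that $C\subseteq^*N$ for all $C\in\cC$. Every member of $\cC$ converges to $\infty$. A set $D\subseteq\omega$ has $\infty$ in its closure if and only if $D$ is not orthogonal to $\cC$.
\end{itemize}

Both spaces are zero-dimensional, and in both of them every point other than $\infty$ has a countable local base.

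\section{Simultaneous diagonalizations}\label{diag}

In this section we prove the combinatorial theorem on which the examples rest.

\subsection{Colored almost disjoint families}

By a \emph{colored family} we mean an infinite almost disjoint family $\cA$ on $\omega$, together with a partition $\cA=\bigcup_{i<\cc}\cA_i$.

\begin{definition}\label{sdp}
A colored family $\cA$ has the \emph{simultaneous diagonalization property}, or is \emph{SDP}, if the following holds. Let $\omega\supseteq Z_0\supseteq Z_1\supseteq\cdots$, and let $g_j:\omega\to\omega$ for $j\in\omega$. Suppose that there are infinite sets $Y_m\subseteq Z_m$ and sets $A^j_m\in\cA$, for $j\le m<\omega$, such that:
\begin{enumerate}
\item[i.] $g_j$ sends $Y_m$ into $A^j_m$ whenever $j\le m$.
\item[ii.] $A^j_m\ne A^j_k$ whenever $j\le m<k$.
\end{enumerate}
Then, for every $i<\cc$, there is a pseudo-intersection $Y$ of $\{Z_m\}_{m\in\omega}$ such that each $g_j$ sends $Y$ into some member of $\cA_i$.
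\end{definition}

\begin{fact}\label{infinite}
If $\cA$ is SDP, then every $\cA_i$ is infinite.
\end{fact}

\begin{proof}
Given a finite $\cB\subseteq\cA$, choose distinct $A_m\in\cA\setminus\cB$. Apply the definition with every $g_j$ the identity, $Z_m=\omega\setminus\bigcup\cB$ and $Y_m=A_m\cap Z_m$. The resulting member of $\cA_i$ is not in $\cB$.
\end{proof}

\subsection{A tree of countably generated filters}

Fix a $\le^*$-increasing unbounded sequence $\{\varphi_\beta\}_{\beta<\bb}$ in $\omega^\omega$, and let $\Lambda$ be the set of ordinals below $\bb$ of cofinality $\omega$. A \emph{node} is a sequence of elements of $\Lambda$ whose length is a countable ordinal. There are $\cc$ nodes.

\medskip

In this subsection filters contain all cofinite sets and are allowed to be improper. By recursion on $|u|$, we attach to every node $u$ a countably generated filter $\cF_u$ on $\omega$. Once $\cF_u$ is defined, we fix a base $\omega=N^u_0\supseteq N^u_1\supseteq\cdots$ for it with empty intersection, and for $\beta<\bb$ we put
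\[
T^u_\beta=\bigcup_{m\in\omega}\{d\in N^u_m: d\le\varphi_\beta(m)\}.
\]
The recursion is as follows.
\begin{itemize}
\item $\cF_\emptyset$ is generated by the cofinite sets and the complements of the pieces of a fixed partition of $\omega$ into infinitely many infinite sets.
\item $\cF_{u\cat\delta}$ is generated by $\cF_u$, the set $T^u_\delta$, and the sets $\omega\setminus T^u_\beta$ for $\beta<\delta$.
\item If $|u|$ is a limit ordinal, then $\cF_u=\bigcup_{v\sqsubset u}\cF_v$.
\end{itemize}

\begin{fact}\label{basic}
For every node $u$, the following hold:
\begin{itemize}
\item[(1)] $T^u_\beta\subseteq^*N$ for all $\beta<\bb$ and $N\in\cF_u$.
\item[(2)] $T^u_\beta\subseteq^*T^u_\gamma$ whenever $\beta\le\gamma<\bb$.
\item[(3)] If $\delta\in\Lambda$, every member of $\cF_{u\cat\delta}$ almost contains $T^u_\delta\setminus T^u_\beta$ for some $\beta<\delta$.
\end{itemize}
\end{fact}

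\begin{proof}
Every element of $T^u_\beta\setminus N^u_k$ is at most $\varphi_\beta(m)$ for some $m<k$, which gives (1). Item (2) follows from $\varphi_\beta\le^*\varphi_\gamma$. Item (3) follows from (1) and (2).
\end{proof}

Since $\delta$ has cofinality $\omega$, item (2) shows that $\cF_{u\cat\delta}$ is countably generated, so the recursion can be carried out. Note that $\cF_u\subseteq\cF_v$ whenever $u\sqsubseteq v$.

\medskip

In what follows, $\vec g=\{g_j\}_{j\in\omega}$ denotes a sequence of maps into $\omega$ with a common domain $Z\subseteq\omega$, and $\vec u=\{u_j\}_{j\in\omega}$ denotes a sequence of nodes. For a node $\sigma$, we write $\vec u\cat\sigma$ for $\{u_j\cat\sigma\}_{j\in\omega}$.

\begin{lemma}\label{bound}
Let $y_m$, for $m\in\omega$, be distinct elements of $Z$ such that $g_j(y_m)\in N^{u_j}_m$ whenever $j\le m$. Then there are an infinite $Y\subseteq\{y_m:m\in\omega\}$ and $\gamma<\bb$ such that each $g_j$ sends $Y$ into $T^{u_j}_\gamma$.
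\end{lemma}

\begin{proof}
By unboundedness, there is $\gamma$ for which
\[
M=\{m\in\omega:\max_{j\le m}g_j(y_m)\le\varphi_\gamma(m)\}
\]
is infinite. Let $Y=\{y_m:m\in M\}$. If $m\in M$ and $m\ge j$, then $g_j(y_m)\in T^{u_j}_\gamma$. Moreover, $g_j$ is finite-to-one on $Y$, because the sets $N^{u_j}_m$ decrease and have empty intersection.
\end{proof}

The next notion plays the role that positivity plays for the systems of \cite{CDU}.

\begin{definition}\label{active}
We say that $\vec g$ is \emph{active at} $\vec u$ if, for every $m\in\omega$, there are an infinite $Y\subseteq Z$ and sets $N_j\in\cF_{u_j}$, for $j\le m$, such that $g_j$ sends $Y$ into $N^{u_j}_m\setminus N_j$ for all $j\le m$.
\end{definition}

For example, the constant sequence of identity maps on $\omega$ is active at the constant sequence of empty nodes, as the pieces of the fixed partition show.

\begin{lemma}\label{step}
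If $\vec g$ is active at $\vec u$, then $\vec g$ is active at $\vec u\cat\delta$ for unboundedly many $\delta\in\Lambda$.
\end{lemma}

\begin{proof}
First let $\beta<\bb$, and for each $m$ let $Y_m$ be a witness to Definition \ref{active}. By Fact \ref{basic}(1), all but finitely many $y\in Y_m$ satisfy $g_j(y)\in N^{u_j}_m\setminus T^{u_j}_\beta$ for all $j\le m$. Choose distinct points $y_m$ with this property. By Lemma \ref{bound} and Fact \ref{basic}(2), there are $\gamma>\beta$ and an infinite set that each $g_j$ sends into $T^{u_j}_\gamma\setminus T^{u_j}_\beta$.

\medskip

Iterating this from an arbitrary $\beta_0<\bb$, we obtain $\beta_0<\beta_1<\cdots$ and infinite sets $W_n\subseteq Z$ such that each $g_j$ sends $W_n$ into $T^{u_j}_{\beta_{n+1}}\setminus T^{u_j}_{\beta_n}$. Let $\delta=\sup_n\beta_n$, which belongs to $\Lambda$. Given $m$, Fact \ref{basic} provides $n$ such that
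\[
T^{u_j}_{\beta_{n+1}}\setminus T^{u_j}_{\beta_n}\subseteq^*N^{u_j\cat\delta}_m\qquad\text{for all }j\le m.
\]
Then $W_n$ and the sets $N_j=\omega\setminus T^{u_j}_{\beta_{n+1}}\in\cF_{u_j\cat\delta}$ satisfy Definition \ref{active} for $m$ and $\vec u\cat\delta$.
\end{proof}

\subsection{Markings}

The members of our family will be some of the sets $T^v_\gamma$, at most one for each node $v$.

\begin{definition}
A \emph{marking} is a partial function $\mu$ from the set of nodes to $\bb$. The nodes in its domain are called \emph{marked}, and for a marked node $v$ we write $A_v=T^v_{\mu(v)}$. A node $u$ is \emph{$\mu$-free} if $u(|v|)>\mu(v)$ for every marked $v\sqsubset u$. The marking is \emph{admissible} if, for every marked node $v$, the node $v$ is $\mu$-free and the set $A_v$ is infinite.
\end{definition}

\begin{lemma}\label{separation}
Let $\mu$ be an admissible marking, let $v$ be marked, and let $u$ be a node.
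\begin{itemize}
\item[(1)] If $u\sqsubseteq v$, then $A_v\subseteq^*N$ for every $N\in\cF_u$.
\item[(2)] If $u$ is $\mu$-free and $u\not\sqsubseteq v$, then $A_v\cap N$ is finite for some $N\in\cF_u$.
\end{itemize}
In particular, distinct marked nodes give almost disjoint sets.
\end{lemma}

\begin{proof}
Item (1) follows from Fact \ref{basic}(1).

\medskip

For (2), suppose first that $v\sqsubset u$. Then $u(|v|)>\mu(v)$, so $\omega\setminus A_v\in\cF_u$. Otherwise, there are a node $t$ and distinct $\delta,\delta'$ with $t\cat\delta\sqsubseteq u$ and $t\cat\delta'\sqsubseteq v$. One of the filters $\cF_u,\cF_v$ contains $T^t_{\min\{\delta,\delta'\}}$, and the other contains its complement. The conclusion now follows from (1).

\medskip

Finally, given distinct marked nodes $u,v$, we may assume that $u\not\sqsubseteq v$. By (2), $A_v$ is almost disjoint from a member of $\cF_u$, and by (1) that member almost contains $A_u$.
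\end{proof}

The following compactness property is the reason for using nodes of all countable lengths.

\begin{lemma}\label{limit}
Let $\mu$ be an admissible marking, and let $v_m$, for $m$ in an infinite set $M_0\subseteq\omega$, be distinct marked nodes. Then there are an infinite $M\subseteq M_0$ and a $\mu$-free node $u$ such that:
\begin{itemize}
\item[(1)] Each $N\in\cF_u$ almost contains $A_{v_m}$ for all but finitely many $m\in M$.
\item[(2)] For each $m\in M$, the set $A_{v_m}$ is almost disjoint from some $N\in\cF_u$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{separation}, item (2) will hold if $u\not\sqsubseteq v_m$ for all $m\in M$. Let $\eta$ be the least ordinal for which $\{v_m\res\eta:m\in M_0\}$ is infinite, so that $0<\eta<\omega_1$. Choose an infinite $M\subseteq M_0$ on which $m\mapsto v_m\res\eta$ is injective.

\medskip

Suppose that $\eta=\zeta+1$. Shrinking $M$, we may assume that $v_m\res\zeta$ is a fixed node $t$. At most one of these $v_m$ has length at most $\zeta$. Hence we may also assume that $v_m\res\eta=t\cat\delta_m$ for $m\in M$, with the $\delta_m$ strictly increasing. Let $\delta=\sup_{m\in M}\delta_m\in\Lambda$ and $u=t\cat\delta$. Then $u\not\sqsubseteq v_m$ for $m\in M$. The node $u$ is $\mu$-free, because $t\cat\delta_m$ is $\mu$-free and $\delta>\delta_m$. Any $N\in\cF_u$ almost contains some $T^t_\delta\setminus T^t_\beta$ with $\beta<\delta$. If $\delta_m>\beta$, then $A_{v_m}\subseteq^*T^t_{\delta_m}\setminus T^t_\beta\subseteq^*N$. This proves (1).

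\medskip

Suppose now that $\eta$ is a limit, and let $\zeta_n$ increase to $\eta$. For each $n$ there are only finitely many nodes $v_m\res\zeta_n$. By a diagonal argument we may shrink $M$ so that, for each $n$, the node $v_m\res\zeta_n$ has the same value $t_n$ for all but finitely many $m\in M$. Since the $v_m$ are distinct, $|t_n|=\zeta_n$. Let $u=\bigcup_nt_n$. Each $t_n$ is an initial segment of a marked node, so $u$ is $\mu$-free. As $\cF_u=\bigcup_n\cF_{t_n}$, item (1) follows from Lemma \ref{separation}(1). At most one $m\in M$ satisfies $u\sqsubseteq v_m$, and we discard it.
\end{proof}

\subsection{The construction}

We are ready to give each requirement a branch of its own.

\begin{theorem}\label{family}
There exists a colored family that is SDP.
\end{theorem}

\begin{proof}
List in order type $\cc$ all triples $(\vec g,\vec u,i)$ such that $\vec g$ is active at $\vec u$ and $i<\cc$. We construct an increasing sequence of admissible markings $\mu_\xi$, for $\xi\le\cc$, starting with the empty one and taking unions at limits. Unions of chains of admissible markings are admissible. At each stage we mark at most countably many new nodes and give each of them a color.

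\medskip

Let $(\vec g,\vec u,i)$ be the triple at stage $\xi$, and let $Z$ be the domain of $\vec g$. If some $u_j$ is not $\mu_\xi$-free, we do nothing. Otherwise, we will achieve the following:
\begin{itemize}
\item[$(*)$] There are an infinite $Y\subseteq Z$ and newly marked nodes $v_j\sqsupseteq u_j$ of color $i$ such that each $g_j$ sends $Y$ into $A_{v_j}$.
\end{itemize}

We first build a binary system $\{\sigma_s:s\in2^{<\omega}\}$ of finite nodes, with $\sigma_\emptyset=\emptyset$, such that $\vec g$ is active at every $\vec u\cat\sigma_s$. Given $\sigma_s$, consider all the terms of all the nodes $u_j$, together with those values $\mu_\xi(u_j\cat\sigma_s)$ that are defined. These countably many ordinals are bounded in $\bb$. By Lemma \ref{step}, there are distinct $\delta_0,\delta_1\in\Lambda$ above all of them such that $\vec g$ is active at $\vec u\cat\sigma_s\cat\delta_e$ for $e\in2$. Put $\sigma_{s\cat e}=\sigma_s\cat\delta_e$.

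\medskip

For $x\in2^\omega$ and $j\in\omega$, let $v^x_j=u_j\cat\bigcup_n\sigma_{x\restriction n}$. These nodes have three properties.
\begin{itemize}
\item Each $v^x_j$ is $\mu_\xi$-free. Indeed, a proper initial segment of it is either a proper initial segment of $u_j$, or has the form $u_j\cat\sigma_{x\restriction n}$.
\item For fixed $x$, any two nodes $v^x_j,v^x_k$ are equal or incomparable. This is clear if $u_j,u_k$ are equal or incomparable, while $u_j\sqsubset u_k$ implies $v^x_j(|u_j|)>u_k(|u_j|)$.
\item For fixed $j$, the map $x\mapsto v^x_j$ is injective.
\end{itemize}
The nodes marked so far have at most $|\xi|+\omega<\cc$ initial segments altogether. We can therefore fix $x$ such that none of the nodes $v_j=v^x_j$ is an initial segment, proper or not, of a marked node.

\medskip

Now we diagonalize along this branch. Given $m$, there is $n$ such that $N^{v_j}_m\in\cF_{u_j\cat\sigma_{x\restriction n}}$ for all $j\le m$. Since $\vec g$ is active at $\vec u\cat\sigma_{x\restriction n}$, infinitely many $y\in Z$ satisfy $g_j(y)\in N^{v_j}_m$ for all $j\le m$. Choose distinct such points $y_m$. Lemma \ref{bound} gives $\gamma<\bb$ and an infinite $Y\subseteq Z$ that each $g_j$ sends into $T^{v_j}_\gamma$. Mark every $v_j$ with the value $\gamma$, and give it color $i$. Then $(*)$ holds.

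\medskip

The extended marking is admissible. The new sets $A_{v_j}$ are infinite. The new nodes are $\mu_\xi$-free, and distinct new nodes are incomparable. The old nodes remain free, since none of them extends a new node.

\medskip

Let $\mu=\mu_\cc$, let $\cA$ be the family of all $A_v$ with $v$ marked, and let $\cA_i$ consist of those for which $v$ has color $i$. By Lemma \ref{separation}, $\cA$ is almost disjoint. The empty node is always free, so the example after Definition \ref{active} shows that every color is used. Thus $\cA$ is a colored family.

\medskip

To verify that $\cA$ is SDP, let $Z_m$, $g_j$, $Y_m$, $A^j_m$ and $i$ be as in Definition \ref{sdp}. Apply Lemma \ref{limit} successively, for $j=0,1,\dots$, to the nodes of the sets $A^j_m$. This gives infinite sets $M^0\supseteq M^1\supseteq\cdots$ with $\min M^j\ge j$, and $\mu$-free nodes $u_j$, such that $u_j$ satisfies the conclusion of that lemma for $\{A^j_m\}_{m\in M^j}$. Choose $k_0<k_1<\cdots$ with $k_m\in M^m$ so large that
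\[
A^j_{k_m}\subseteq^*N^{u_j}_m\qquad\text{for all }j\le m.
\]
Each of these sets $A^j_{k_m}$ is also almost disjoint from a member of $\cF_{u_j}$. Hence, for $Z=\bigcup_mY_{k_m}$, the sequence $\vec g=\{g_j\res Z\}_{j\in\omega}$ is active at $\vec u$.

\medskip

The triple $(\vec g,\vec u,i)$ was considered at some stage $\xi$. A $\mu$-free node is $\mu_\xi$-free, so we obtained $Y\subseteq Z$ and nodes $v_j$ as in $(*)$. Now $g_0$ sends $Y$ into every member of $\cF_{u_0}$, whereas it sends $Y_{k_m}$ into the complement of one of them. So $Y\cap Y_{k_m}$ is finite for every $m$. Since $Y_{k_m}\subseteq Z_m$, it follows that $Y$ is a pseudo-intersection of $\{Z_m\}_{m\in\omega}$.
\end{proof}

\section{Countable products of Fr\'echet spaces}\label{products}

In this section we turn simultaneous diagonalizations into convergent sequences.

\subsection{A criterion for the Fr\'echet property}

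The next result says that a product of the spaces of Section \ref{prelim} is Fr\'echet when some color converges in all the factors, provided that at most one factor has the form $S(\cC)$. It covers finite products by adding one-point factors.

\begin{proposition}\label{criterion}
Let $\cA$ be SDP and let $i<\cc$. Let $P=\prod_{j\in\omega}L_j$ be countably tight, and let $p\in P$. Suppose that each $j$ satisfies one of the following:
\begin{itemize}
\item[(a)] $p(j)$ has a countable local base in $L_j$.
\item[(b)] $L_j=K(\cB_j)$ with $\cB_j\subseteq\cA\setminus\cA_i$, and $p(j)=\infty$.
\item[(c)] $j=0$, $L_0=S(\cC)$ with $\cA_i\subseteq\cC\subseteq\cA$, and $p(0)=\infty$.
\end{itemize}
Then $P$ is Fr\'echet at $p$.
\end{proposition}

\begin{proof}
Let $p\in\overline E$. We may assume that $E$ is countable, and list it as $\{e_n:n\in\omega\}$ with every point repeated infinitely often. Fix a nonprincipal ultrafilter $\cU$ on $\omega$ along which $e_n$ converges to $p$, and write $g_j(n)=e_n(j)$. We look for an infinite $Y\subseteq\omega$ along which every $g_j$ converges to $p(j)$.

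\medskip

Call $j$ \emph{tame} if there is a countable $\mathcal Z_j\subseteq\cU$ such that $g_j$ converges to $p(j)$ along every pseudo-intersection of $\mathcal Z_j$. Otherwise, call $j$ \emph{wild}.

\medskip

\textit{Claim 1.} If $j$ is wild, then $g_j^{-1}[\omega\setminus l]\in\cU$ for all $l\in\omega$, and $g_j^{-1}[A]\notin\cU$ for all $A\in\cA$, where $A$ is regarded as a subset of $\omega$.

\medskip

Indeed, a coordinate satisfying (a) is tame, so $j$ satisfies (b) or (c). If $g_j$ equals $\infty$ on a set in $\cU$, then $j$ is tame. No other value is taken on a set in $\cU$. In case (b), if $g_j$ takes values in $\cB_j$ on a set in $\cU$, then this set and the complements of the countably many fibers of $g_j$ show that $j$ is tame. The first assertion follows.

For the second, note that in both (b) and (c) each $A\in\cA$ either converges to $\infty$ or misses a neighborhood of $\infty$. In the former case, $g_j^{-1}[A]\in\cU$ would make $j$ tame. In the latter, it would contradict convergence along $\cU$. This proves the claim.

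\medskip

For wild $j$, redefine $g_j$ to be $0$ wherever its value is not in $\omega$. This changes $g_j$ only outside a set in $\cU$. Call a finite set $F$ of wild coordinates \emph{rich} if every $Z\in\cU$ has an infinite subset that each $g_j$, for $j\in F$, sends into some member of $\cA$. The empty set is rich, and subsets of rich sets are rich.

\medskip

Define a set $J$ of wild coordinates recursively, putting $j$ in $J$ if and only if $(J\cap j)\cup\{j\}$ is rich. Every finite subset of $J$ is rich. If $0$ is wild and satisfies (c), then $0\in J$: for $Z\in\cU$, the set $g_0[Z]$ has $\infty$ in its closure, so it has infinite intersection with a member of $\cC$. For each wild $j\notin J$, fix $W_j\in\cU$ witnessing that $(J\cap j)\cup\{j\}$ is not rich.

\medskip

Choose $Z_0\supseteq Z_1\supseteq\cdots$ in $\cU$ such that each of the following countably many sets contains some $Z_m$:
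\begin{itemize}
\item the members of $\mathcal Z_j$, for tame $j$;
\item the sets $\{n:e_n(j)\in\omega\setminus l\}$, for wild $j$ and $l\in\omega$;
\item the sets $W_j$, for wild $j\notin J$.
\end{itemize}

\textit{Claim 2.} There is a pseudo-intersection $Y$ of $\{Z_m\}_{m\in\omega}$ that each $g_j$, for $j\in J$, sends into a member of $\cA_i$.

\medskip

This is clear if $J=\emptyset$. Otherwise, list $J$ as $\{j_k:k\in\omega\}$, with repetitions if necessary. We choose $Y_m$ and $A^k_m$, for $k\le m$, by recursion on $m$. By Claim 1, the set
\[
Z_m\setminus\bigcup\{g_{j_k}^{-1}[A^k_l]:k\le l<m\}
\]
belongs to $\cU$. Since $\{j_0,\dots,j_m\}$ is rich, this set has an infinite subset $Y_m$ that each $g_{j_k}$, for $k\le m$, sends into some $A^k_m\in\cA$. Necessarily $A^k_m\ne A^k_l$ for $k\le l<m$. The claim now follows from Definition \ref{sdp}.

\medskip

It remains to check that $e_n(j)$ converges to $p(j)$ along $Y$ for every $j$. This is immediate for tame $j$. For wild $j$, the map $g_j$ is finite-to-one on $Y$, and $g_j(n)=e_n(j)$ for all but finitely many $n\in Y$. If $j\in J$, we are done, because the members of $\cA_i$ converge to $\infty$ in $L_j$.

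Finally, let $j\notin J$ be wild, so that $j$ satisfies (b). Suppose that $g_j[Y]\cap A$ is infinite for some $A\in\cA$. Then $Y\cap W_j\cap g_j^{-1}[A]$ is an infinite subset of $W_j$ that every $g_k$, for $k\in(J\cap j)\cup\{j\}$, sends into a member of $\cA$. This contradicts the choice of $W_j$. Thus $g_j[Y]$ is orthogonal to $\cB_j$, and $g_j$ converges to $\infty$ along $Y$.
\end{proof}

\subsection{Prescribing the Fr\'echet subproducts}

In a product of nonempty spaces, a subproduct of a Fr\'echet subproduct is Fr\'echet. The next theorem shows that, for the subproducts containing one distinguished factor, there is no other restriction.

\begin{theorem}\label{patterns}
Let $\Delta\subseteq\wp(\omega)$ be nonempty and closed under subsets. There are a countable space $X$ with exactly one non-isolated point, and infinite compact spaces $K_n$ for $n\in\omega$, such that:
\begin{itemize}
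\item[(1)] $\prod_{n\in\omega}K_n^\omega$ is strongly Fr\'echet.
\item[(2)] If $s\in\Delta$, then $X\times\prod_{n\in s}K_n^\omega$ is strongly Fr\'echet.
\item[(3)] If $s\subseteq\omega$ and $s\notin\Delta$, then $X\times\prod_{n\in s}K_n$ is not Fr\'echet.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cA$ be given by Theorem \ref{family}, and fix an injection $t\mapsto i(t)$ from $\Delta$ to $\cc\setminus\{0\}$. Put
\[
\cC=\bigcup_{t\in\Delta}\cA_{i(t)},\qquad
\cB_n=\bigcup\{\cA_{i(t)}:t\in\Delta,\ n\notin t\},
\]
and let $X=S(\cC)$ and $K_n=K(\cB_n)$.

\medskip

The products in (1) and (2), multiplied by $[0,1]$, are countably tight by Proposition \ref{tight}. Proposition \ref{criterion} applies at each of their points, with color $0$ for (1) and color $i(s)$ for (2). Both items now follow from Proposition \ref{michael}.

\medskip

For (3), let $E$ be the set of constant points $(d,d,\dots)$ with $d\in\omega$, and let $p=(\infty,\infty,\dots)$. Consider a basic neighborhood of $p$. Its factor in $X$ almost contains every member of $\cC$. Its other factors together omit from $\omega$ only a set that is almost covered by finitely many members of $\cC$. Since $\cC$ is infinite by Fact \ref{infinite}, the neighborhood meets $E$. Thus $p\in\overline E$.

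\medskip

Suppose that a sequence from $E$ converges to $p$. Then some infinite $D\subseteq\omega$ converges to $\infty$ in $X$ and in every $K_n$ with $n\in s$. By the convergence in $X$, there are $t\in\Delta$ and $C\in\cA_{i(t)}$ such that $D\cap C$ is infinite. As $s\notin\Delta$, there is $n\in s\setminus t$. Then $C\in\cB_n$, so $D$ does not converge to $\infty$ in $K_n$, a contradiction.
\end{proof}

In particular, we obtain the answer to the question of Galvin and Tanaka.

\begin{theorem}\label{galvin}
There are countable zero-dimensional spaces $X_n$, each with exactly one non-isolated point, such that $\prod_{i\le n}X_i$ is strongly Fr\'echet for every $n\in\omega$ and $\prod_{i\in\omega}X_i$ is not Fr\'echet.
\end{theorem}

\begin{proof}
Take $\Delta=[\omega]^{<\omega}$ in the previous proof. Let $X_0=X$, and let $X_{n+1}$ be the subspace $\omega\cup\{\infty\}$ of $K_n$. The finite products are strongly Fr\'echet by (2). The set $E$ and the point $p$ used in (3), for $s=\omega$, lie in $\prod_{i\in\omega}X_i$.
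\end{proof}

The Fr\'echet property can also be lost at any prescribed power of a single compact factor.

\begin{corollary}\label{threshold}
For every $1\le n\le\omega$, there are a countable regular space $X$ and a compact space $K$ such that $K^\omega$ is Fr\'echet, $X\times K^m$ is strongly Fr\'echet for all $m<n$, and $X\times K^n$ is not Fr\'echet.
\end{corollary}

\begin{proof}
Take $\Delta=\{s\subseteq\omega:|s|<n\}$ in the proof of Theorem \ref{patterns}. Let $K$ be the one-point compactification of the topological sum of the spaces $K_k$, for $k\in\omega$. The added point has a countable local base, so $K$ is countably tight.

\medskip

Given a point of $X\times K^m\times[0,1]$, where $m<n$, let $s$ be the set of $k$ such that one of its coordinates lies in the summand $K_k$. Then $s\in\Delta$. Restrict those coordinates to the corresponding clopen summands, and apply Proposition \ref{criterion} with color $i(s)$. It follows that $X\times K^m$ is strongly Fr\'echet. On the other hand, $X\times K^n$ contains $X\times\prod_{k<n}K_k$, which is not Fr\'echet.

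\medskip

Lastly, $K$ is homeomorphic to the set of $(k,z)\in(\omega+1)\times\prod_lK_l$ such that $z(l)=\infty$ for all $l\ne k$. Hence $K^\omega$ embeds in $(\omega+1)^\omega\times\prod_lK_l^\omega$, which is Fr\'echet by Proposition \ref{criterion} with color $0$.
\end{proof}

\section{Remarks on compact factors and powers}\label{remarks}

The factor $X$ is needed in Theorem \ref{patterns} only to exclude the sequences that are orthogonal to the almost disjoint family. It can be dropped if the family is maximal. In this section we arrange maximality when $\spl\le\bb$, by adapting the tree constructions of Shelah \cite{Shelah} and of Raghavan and Stepr\=ans \cite{RS}.

\begin{proposition}[\cite{KW}]\label{splitting}
There is a family of at most $\max\{\bb,\spl\}$ subsets of $\omega$ such that, given countably many infinite subsets of $\omega$, a single member of the family splits each of them into two infinite pieces.
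\end{proposition}

\begin{theorem}\label{mad}
If $\spl\le\bb$, then there is a colored family that is SDP and maximal almost disjoint.
\end{theorem}

\begin{proof}
List a family as in Proposition \ref{splitting} as $\{S^0_\alpha:\alpha<\bb\}$, and put $S^1_\alpha=\omega\setminus S^0_\alpha$. To each member $A$ that we construct we attach $u_A\in2^{<\bb}$ such that $A\subseteq^*S_\alpha^{u_A(\alpha)}$ for all $\alpha<|u_A|$. Each element of $2^{<\bb}$ will be attached to at most countably many members. We begin with a partition of $\omega$ into infinitely many infinite sets, all of color $0$ and with $u_A=\emptyset$.

\medskip

List in order type $\cc$ all triples $(\vec g,\vec Y,i)$, where $g_j:\omega\to\omega$, $\vec Y=\{Y_m\}_{m\in\omega}$ is a sequence of infinite sets, $g_j$ is finite-to-one on $Y_m$ for $j\le m$, and $i<\cc$. We act on a triple only if the following holds:
\begin{itemize}
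\item[$(\dagger)$] For every $j$ and every member $A$ constructed so far, $A\cap g_j[Y_m]$ is finite for all but finitely many $m$.
\end{itemize}
When we act, we add at most countably many members.

\medskip

A \emph{refinement} of $\vec Y$ is obtained by passing to a subsequence and shrinking its terms to infinite subsets. Given countably many successive refinements, their diagonal sequence refines $\vec Y$, and refines each of them after finitely many terms are deleted. Say that $\vec Y$ \emph{follows $u$ at $j$} if, for every $\alpha<|u|$, we have $g_j[Y_m]\subseteq^*S_\alpha^{u(\alpha)}$ for all but finitely many $m$. This property and $(\dagger)$ pass to refinements and to diagonal sequences.

\medskip

Fix $j$. Some $S^0_\alpha$ splits all the sets $g_j[Y_m]$ with $m\ge j$, so there is a longest $t\in2^{<\bb}$ that $\vec Y$ follows at $j$. For each $e\in2$, the set $Y_m\cap g_j^{-1}[S^e_{|t|}]$ is infinite for infinitely many $m$. These sets form a refinement that follows $t\cat e$ at $j$. Iterate this along $2^{<\omega}$ and diagonalize along each branch. We obtain $\cc$ pairwise incomparable elements of $2^{<\bb}$, each followed at $j$ by some refinement. Fewer than $\cc$ members have been constructed, so one of these elements, call it $v_j$, is not an initial segment of any $u_A$. Doing this successively for all $j$ and diagonalizing again, we may assume that $\vec Y$ follows $v_j$ at $j$ for every $j$.

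\medskip

Let
\[
\mathcal R_j=\{S_\alpha^{1-v_j(\alpha)}:\alpha<|v_j|\}\cup\{A:u_A\sqsubset v_j\}.
\]
There are fewer than $\bb$ pairs $(j,R)$ with $R\in\mathcal R_j$. For each of them, $Y_m\cap g_j^{-1}[R]$ is finite for all but finitely many $m$. A single function eventually bounds the maxima of these finite sets, for each pair. So we can choose increasing $y_m\in Y_m$ such that, for each pair, $g_j(y_m)\notin R$ for all but finitely many $m$. We also require that $g_j(y_m)>g_k(y_l)$ whenever $j,k\le m$ and $l<m$.

\medskip

Pass to an infinite $Y\subseteq\{y_m:m\in\omega\}$ on which any two maps $g_j,g_k$ are either eventually equal or eventually different. Each $g_j$ is finite-to-one on $Y$, and any two sets $g_j[Y]$ are almost equal or almost disjoint. Moreover, $g_j[Y]$ is almost disjoint from every earlier member $A$, since either $A\in\mathcal R_j$ or $u_A$ is incomparable with $v_j$. From each class of almost equal sets $g_j[Y]$ we add one to the family, with color $i$ and with $v_j$ attached.

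\medskip

Let $\cA$ be the resulting colored family. Data as in Definition \ref{sdp} satisfy $(\dagger)$ at every stage, and the set $Y$ chosen for them is a pseudo-intersection of $\{Z_m\}_{m\in\omega}$. Thus $\cA$ is SDP. If an infinite $D$ were orthogonal to $\cA$, then the identity maps and the constant sequence $Y_m=D$ would satisfy $(\dagger)$ at every stage, and we would have added a subset of $D$. Thus $\cA$ is maximal.
\end{proof}

\begin{corollary}\label{compact}
Assume $\spl\le\bb$.
\begin{itemize}
\item[(1)] For every nonempty $\Delta\subseteq\wp(\omega)$ closed under subsets, there are compact spaces $K_n$ such that $\prod_{n\in s}K_n$ is Fr\'echet if and only if $s\in\Delta$.
\item[(2)] For every $2\le n\le\omega$, there is a compact space $K$ such that $K^m$ is Fr\'echet for all $m<n$ and $K^n$ is not Fr\'echet.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\cA$ be given by Theorem \ref{mad}, and let $i\mapsto t_i$ map $\cc$ onto $\Delta$. Put $K_n=K(\cB_n)$, where $\cB_n=\bigcup\{\cA_i:n\notin t_i\}$. If $s=t_i$, then Proposition \ref{criterion} applies to $\prod_{n\in s}K_n$ with color $i$.

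Let $s\notin\Delta$. Since $\cA$ is infinite, $(\infty,\infty,\dots)$ is in the closure of the set of constant points $(d,d,\dots)$ with $d\in\omega$. No sequence of these points converges to it, because $\bigcup_{n\in s}\cB_n=\cA$ is maximal. This proves (1).

For (2), take $\Delta=\{s:|s|<n\}$, let $K$ be the one-point compactification of the sum of the $K_k$, and argue as in Corollary \ref{threshold}, omitting $X$.
\end{proof}

Our ZFC argument does not show that the square of $S(\cC)$ is Fr\'echet. With two coordinates of type (c) in Proposition \ref{criterion}, each of them forms a rich set if it is wild, but the pair need not be rich. Hence the stronger forms of the examples of \cite{Gru78,Tamano} are not settled here in ZFC.

\begin{question}
Is there in ZFC a space, perhaps even a compact one, whose finite powers are Fr\'echet and whose countable power is not?
\end{question}

A maximal family that is SDP would give such a space. However, for such a family, every set outside the ideal it generates has infinite intersection with $\cc$ many members, one of each color. By splitting members in two, one would then obtain a completely separable maximal almost disjoint family, and the existence of these in ZFC is a well-known open problem. Shelah \cite{Shelah} proved that they exist when $\cc<\aleph_\omega$, which suggests the following.

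\begin{question}
Does $\cc<\aleph_\omega$ imply that there is a maximal almost disjoint family with a coloring that makes it SDP?
\end{question}

\end{document}
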